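\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{A short proof of the Klibanov--Romanov reconstruction formula
for 3-d phaseless inverse scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klibanov and Romanov proved that a nonnegative compactly supported potential
in the 3-d Schr\"odinger equation can be recovered, by the inverse Radon
transform, from the modulus of the scattered fields of point sources. We give
a short elementary proof which stays in the frequency domain. It consists of
two integrations by parts in one explicit integral and one iteration of the
Lippmann--Schwinger equation. The proof uses three derivatives of the
potential instead of four, and it gives a locally uniform remainder.
\end{abstract}

\textbf{AMS classification codes:} 35R30, 35J10, 81U40.

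\section{Introduction}

This paper gives a simpler proof of the main theorem of Klibanov and Romanov
\cite{KR}. That theorem addresses a question from Chapter 10 of the book of
Chadan and Sabatier \cite{CS}: how can a potential be found if the phase of
the scattered wave is not available? It states that, at a high frequency $k$,
the scattered field of a point source is an explicit multiple of the integral
of the potential over the segment from the source to the receiver, up to an
error $O(k^{-2})$. For a nonnegative potential, the modulus of the field
therefore determines the Radon transform. Romanov and Yamamoto
\cite[Lemma 2]{RY} later applied the same expansion to interfering waves.
Incident plane waves are treated in \cite{KR2}, and a related plane wave
expansion with an $L^2$ remainder appears in Qiu, Xu and Zhao
\cite[Proposition 3.1]{QXZ}. The subject is surveyed by Romanov \cite{Rom}.

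The proof in \cite{KR} goes through the time domain. The fundamental solution
of a hyperbolic equation is expanded in a series of iterated integrals over
ellipsoids. Every term is differentiated twice in time, up to the
characteristic cone, and the differentiated series are shown to converge.
Vainberg's theorems on decay for large times then permit the return to the
frequency domain. The later work \cite{KR3} on a variable refractive index
uses a progressing wave expansion in place of this series, but it also relies
on the hyperbolic equation and on Vainberg's theorems.

Our proof needs no hyperbolic equation, no infinite series, and no decay or
resolvent theorem. We estimate only the first Born integral. This is enough
because the same integral plays three roles. It produces the leading term, it
is the result of applying the Lippmann--Schwinger operator $K$ to that term,
and it gives the kernel of $K^2$. The singularity at the characteristic cone,
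which causes most of the work in \cite{KR}, is removed by one application of
the divergence theorem, see (\ref{eq:mprime}).

Several ingredients are known. The idea that $K^2$ is small at high energies
goes back to Zemach and Klein \cite{ZK}. The bound (\ref{eq:first}) below is
proved for smooth functions by Hasler and Siebert \cite[Lemma 5.11]{HS}, using
prolate spheroidal coordinates and an integration by parts; see also the
appendix of Ramm \cite{Ramm}. We prove it in the same way. The ellipsoidal
mean in section 4 is, up to normalization, the first term of the series in
\cite{KR}. Identity (\ref{eq:mprime}) is an inhomogeneous form of the
classical mean value property for confocal ellipsoids, see Khavinson and
Lundberg \cite{KL}. Our contribution is to obtain the second order estimate
(\ref{eq:second}) from this identity, and to show that the two estimates imply
the whole theorem in a few lines. We do not know of an earlier proof of the
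theorem by this route.

Section 2 contains the statement of the theorem. Section 3 derives it from a
lemma on the Born integral, and section 4 proves that lemma.

\section{The Main Result}

Fix $B>0$ and put $\Omega=\{x\in\mathbb{R}^3:|x|<B\}$. The potential $q$ is
assumed to satisfy
\begin{equation}
q\in C^3(\mathbb{R}^3),\qquad q\geq 0,\qquad
q=0\ \text{ in }\mathbb{R}^3\setminus\Omega. \label{eq:q}
\end{equation}
The field $u(x,x^0,k)$ of a source at $x^0\in\mathbb{R}^3$ with frequency
$k>0$ is defined by
\begin{gather}
\Delta_x u+k^2u-q(x)u=-\delta(x-x^0),\quad x\in\mathbb{R}^3, \label{eq:pde}\\
u=O(1/r),\quad \partial_r u+iku=o(1/r),\quad r=|x-x^0|\to\infty.
\label{eq:rad}
\end{gather}
As usual, $u$ is locally integrable and is continuous for $x\neq x^0$,
equation (\ref{eq:pde}) holds in the sense of distributions, and
(\ref{eq:rad}) is uniform in the direction. The unique solvability of this
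problem is classical, see, e.g., \cite[Chapter 8]{CK} and also Remark 3 below.
The incident field $u_0$ and the scattered field $u_{sc}$ are
\begin{equation*}
u_0=\Phi(x,x^0),\qquad u_{sc}=u-u_0,\qquad\text{where}\quad
\Phi(x,y)=\frac{e^{-ik|x-y|}}{4\pi|x-y|}.
\end{equation*}
For $|a|<B$, the plane $\{x_3=a\}$ cuts $\overline{\Omega}$ in a disk $Q_a$,
whose boundary circle we call $S_a$.

\medskip
\textbf{Phaseless Inverse Scattering Problem.} \emph{Find a potential $q$
satisfying (\ref{eq:q}) from the data}
\begin{equation}
f(x,x^0,k)=|u_{sc}(x,x^0,k)|,\quad x,x^0\in S_a,\ x\neq x^0,\ |a|<B,\ k>0.
\label{eq:data}
\end{equation}

We write $L(x,y)$ for the segment with endpoints $x,y$ and $d\sigma$ for arc
length. The Radon transform of a compactly supported continuous function $g$
on $\mathbb{R}^2$ is
\begin{equation*}
(Rg)(\alpha,s)=\int_{y\cdot n(\alpha)=s}g(y)\,d\sigma,\qquad
n(\alpha)=(\cos\alpha,\sin\alpha).
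\end{equation*}
We apply it to $q(\cdot,\cdot,a)$. If a line in the plane $\{x_3=a\}$ meets
$S_a$ at two points $x,x^0$, the value of the transform on it is
$(Rq)(x,x^0)=\int_{L(x,x^0)}q\,d\sigma$. On all other lines the value is zero.

\medskip
\textbf{Theorem 1.} \emph{Let $q$ satisfy (\ref{eq:q}). For all distinct
$x,x^0\in\mathbb{R}^3$,}
\begin{equation}
u_{sc}(x,x^0,k)=\frac{ie^{-ik|x-x^0|}}{8\pi|x-x^0|k}
\left[\int_{L(x,x^0)}q\,d\sigma+O\Big(\frac1k\Big)\right],\quad k\to\infty,
\label{eq:main}
\end{equation}
\emph{and the term $O(1/k)$ is uniform for $x,x^0$ in any bounded set.
Consequently, for $|a|<B$ and distinct $x,x^0\in S_a$,}
\begin{equation}
f(x,x^0,k)=\frac{1}{8\pi|x-x^0|k}
\left[(Rq)(x,x^0)+O\Big(\frac1k\Big)\right],\quad k\to\infty,
\label{eq:mod}
\end{equation}
\emph{and at every point $(y_1,y_2,a)\in Q_a$}
\begin{equation}
q(y_1,y_2,a)=8\pi R^{-1}\Big\{|x-x^0|\lim_{k\to\infty}kf(x,x^0,k)\Big\}
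(y_1,y_2,a). \label{eq:rec}
\end{equation}
\emph{Here the expression in braces is regarded as a function of the line
through $x,x^0\in S_a$, extended by zero to the other lines of the plane.}

\medskip
\textbf{Remark 1.} Theorem 1 of \cite{KR} is this statement for
$q\in C^4(\mathbb{R}^3)$, without the uniformity. As in \cite{KR}, the points
$x,x^0$ in (\ref{eq:main}) may lie inside the support of $q$.

\medskip
\textbf{Remark 2.} It suffices to prove (\ref{eq:main}). Indeed, the line
integral there is nonnegative, so taking absolute values gives (\ref{eq:mod}).
This is our only use of the sign of $q$. By (\ref{eq:mod}), the expression in
braces in (\ref{eq:rec}) equals $Rq/(8\pi)$. Finally, Fubini's theorem gives
$\int e^{-i\lambda s}(Rg)(\alpha,s)\,ds=\widehat g(\lambda n(\alpha))$, where
$\widehat g$ is the 2-d Fourier transform. Thus $R$ is injective and
(\ref{eq:rec}) follows. Explicit forms of $R^{-1}$ are given in
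\cite[Chapter II]{Nat}.

\section{Proof of Theorem 1}

Fix an arbitrary $N>B$, let $D=\{|x|<N\}$, and let $x^0\in D$. In this section
$C$ denotes various constants depending only on $N$ and $q$, and
$\|\cdot\|_1$, $\|\cdot\|_\infty$ are the norms of $L^1(D)$, $L^\infty(D)$.

\subsection{The integral equation and the Born integral}

Define
\begin{equation*}
(Kv)(x)=\int_\Omega\Phi(x,\xi)q(\xi)v(\xi)\,d\xi.
\end{equation*}
Since $|\Phi(x,\xi)|=(4\pi|x-\xi|)^{-1}$, the norm of $K$ on $L^1(D)$ and on
$L^\infty(D)$ is at most $C$. The scattered field satisfies the
Lippmann--Schwinger equation
\begin{equation}
u_{sc}+Ku_{sc}=-Ku_0. \label{eq:LS}
\end{equation}
We recall the reason. The function $v=u_{sc}+Ku$ solves $\Delta v+k^2v=0$ in
$\mathbb{R}^3$, hence is smooth, and it satisfies (\ref{eq:rad}). Green's
formula with $\Phi=\Phi(x,\cdot)$ gives, for large $r$,
\begin{equation*}
v(x)=\int_{|\xi-x^0|=r}
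\big[\Phi\,(\partial_rv+ikv)-v\,(\partial_r\Phi+ik\Phi)\big]\,dS_\xi.
\end{equation*}
The integrand is $o(r^{-2})$, so $v=0$.

For a bounded function $g$ vanishing outside $\Omega$, the Born integral is
\begin{equation*}
J_g(x,y)=\int_{\mathbb{R}^3}\Phi(x,\xi)g(\xi)\Phi(\xi,y)\,d\xi.
\end{equation*}
Let $\|g\|_{\Lip}$ be the sum of $\sup|g|$ and the Lipschitz constant of $g$
on $\mathbb{R}^3$. The following lemma is proved in section 4.

\medskip
\textbf{Lemma 1.} \emph{Let $g$ be a Lipschitz function on $\mathbb{R}^3$
which vanishes outside $\Omega$. Then, for $k>0$ and distinct $x,y\in D$,}
\begin{equation}
|J_g(x,y)|\leq\frac{C_N}{k}\,\|g\|_{\Lip}. \label{eq:first}
\end{equation}
\emph{If also $g\in C^3(\mathbb{R}^3)$, then}
\begin{equation}
\left|J_g(x,y)+\frac{i}{2k}\,\Phi(x,y)\int_{L(x,y)}g\,d\sigma\right|
\leq\frac{C_N}{k^2}\,\|\Delta g\|_{\Lip}. \label{eq:second}
\end{equation}
\emph{The constant $C_N$ depends only on $N$.}

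\medskip
\textbf{Corollary 1.} \emph{For $v\in L^1(D)$ we have
$\|K^2v\|_\infty\leq Ck^{-1}\|v\|_1$.}

\medskip
\textbf{Proof.} By the Cauchy--Schwarz inequality,
$\int_\Omega|\Phi(x,\xi)\Phi(\xi,y)|\,d\xi\leq C$. Hence Fubini's theorem gives
$(K^2v)(x)=\int_\Omega J_q(x,y)q(y)v(y)\,dy$. Now apply (\ref{eq:first}).
$\square$

\subsection{Proof of (\ref{eq:main})}

Put
\begin{equation*}
p(x)=\int_{L(x,x^0)}q\,d\sigma
=|x-x^0|\int_0^1q\big(x^0+\tau(x-x^0)\big)\,d\tau,
\end{equation*}
and subtract the expected leading term from the scattered field:
\begin{equation*}
w=u_{sc}-\frac{i}{2k}\,p\,u_0\in L^1(D).
\end{equation*}
We have to show that $w=O(k^{-2})$. Since $Ku_0=J_q(\cdot,x^0)$ and
$K(pu_0)=J_{qp}(\cdot,x^0)$, equation (\ref{eq:LS}) becomes
\begin{equation}
w+Kw=F,\qquad
F=-\Big[J_q(\cdot,x^0)+\frac{i}{2k}\,p\,u_0\Big]
-\frac{i}{2k}\,J_{qp}(\cdot,x^0). \label{eq:w}
\end{equation}
On $D$, the function $p$ is a product of two bounded Lipschitz functions, with
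bounds independent of $x^0$. Thus $\|qp\|_{\Lip}\leq C$. We estimate the
bracket in (\ref{eq:w}) by (\ref{eq:second}) and the last term by
(\ref{eq:first}), and obtain $\|F\|_\infty\leq Ck^{-2}$.

One iteration of (\ref{eq:w}) gives $w=F-KF+K^2w$. By Corollary 1,
\begin{equation*}
\|w\|_\infty\leq Ck^{-2}+Ck^{-1}\|w\|_1.
\end{equation*}
In particular, $\|w\|_\infty$ is finite. Since $\|w\|_1\leq C\|w\|_\infty$, the
last term can be absorbed in the left side for $k\geq k_0(N,q)$. As $w$ is
continuous away from $x^0$, we conclude that
\begin{equation*}
\left|u_{sc}(x,x^0,k)-\frac{ie^{-ik|x-x^0|}}{8\pi|x-x^0|k}
\int_{L(x,x^0)}q\,d\sigma\right|\leq\frac{C}{k^2}
\end{equation*}
for all distinct $x,x^0\in D$ and all $k\geq k_0$. Here $|x-x^0|<2N$, and $N$
was arbitrary. This proves (\ref{eq:main}) with the stated uniformity, and
Remark 2 gives the rest of Theorem 1. $\square$

\medskip
\textbf{Remark 3.} Only large $k$ enter Theorem 1, and for them the unique
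solvability of the forward problem is a by-product. Indeed, by Corollary 1 the
operator $I+K$ in (\ref{eq:LS}) then has the inverse $(I-K)(I-K^2)^{-1}$ on
$L^\infty(D)$. The formula $u=u_0-Ku$ extends the resulting solution from $D$
to $\mathbb{R}^3$.

\section{Proof of Lemma 1}

Below $C_N$ may change from line to line. Choose Cartesian coordinates in
which $x=(0,0,c)$ and $y=(0,0,-c)$, where $0<c<N$. The new origin lies in $D$,
so $g(\xi)=0$ for $|\xi|\geq2N$. For $t\geq c$ put
\begin{equation*}
b=b(t)=\sqrt{t^2-c^2},\qquad A_t=\mathrm{diag}(b,b,t).
\end{equation*}
For $t>c$, the matrix $A_t$ maps the unit sphere $\mathbb{S}^2$ onto the
ellipsoid $|\xi-x|+|\xi-y|=2t$. Thus every point outside $L(x,y)$ has a unique
representation $\xi=A_t\omega$ with $t>c$ and $\omega\in\mathbb{S}^2$. These are
prolate spheroidal coordinates, and
\begin{equation}
|\xi-x|=t-c\omega_3,\qquad |\xi-y|=t+c\omega_3,\qquad
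d\xi=(t^2-c^2\omega_3^2)\,dt\,d\omega. \label{eq:coord}
\end{equation}
The first two formulas follow from
$b^2(1-\omega_3^2)+(t\omega_3\mp c)^2=(t\mp c\omega_3)^2$. For the third, note
that $b'=t/b$, that is,
\begin{equation}
A_t'=tA_t^{-1}. \label{eq:A}
\end{equation}
Hence the Jacobian is
\begin{equation*}
(\det A_t)\,(A_t^{-1}A_t'\omega)\cdot\omega
=t^2(1-\omega_3^2)+b^2\omega_3^2=t^2-c^2\omega_3^2.
\end{equation*}

By (\ref{eq:coord}), the Jacobian cancels both denominators in $J_g$. With
$T=3N$ we get
\begin{equation}
J_g(x,y)=\frac{1}{16\pi^2}\int_c^Te^{-2ikt}m(t)\,dt,\qquad
m(t)=\int_{\mathbb{S}^2}g(A_t\omega)\,d\omega. \label{eq:J}
\end{equation}
Here we used that $m(t)=0$ for $t\geq T$, because then $|A_t\omega|\geq b>2N$.

Both estimates of the lemma come from the following one. If $h$ is bounded and
Lipschitz on $\mathbb{R}^3$, $|z|\leq1$ and $j\in\{0,1\}$, then
\begin{equation}
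\left|\int_c^Te^{-2ikt}\,t^jh(A_tz)\,dt\right|
\leq\frac{C_N}{k}\,\|h\|_{\Lip}. \label{eq:osc}
\end{equation}
Indeed, $|A_t'z|\leq b'$ since $b'\geq1$, and $\int_c^Tb'\,dt\leq T$. Therefore
$\psi(t)=t^jh(A_tz)$ is absolutely continuous on $[c,T]$, and
$\max|\psi|+\int_c^T|\psi'|\,dt\leq C_N\|h\|_{\Lip}$. An integration by parts
gives (\ref{eq:osc}).

Inserting (\ref{eq:osc}) with $h=g$, $z=\omega$, $j=0$ into (\ref{eq:J}) proves
(\ref{eq:first}).

Now let $g\in C^3(\mathbb{R}^3)$ and $t>c$. The vector field
$z\mapsto A_t^{-1}(\nabla g)(A_tz)$ has divergence $(\Delta g)(A_tz)$. By
(\ref{eq:A}) and the divergence theorem in the unit ball,
\begin{equation}
m'(t)=t\int_{\mathbb{S}^2}
\big(A_t^{-1}(\nabla g)(A_t\omega)\big)\cdot\omega\,d\omega
=t\int_{|z|<1}(\Delta g)(A_tz)\,dz. \label{eq:mprime}
\end{equation}
In particular, $m'$ is bounded on $(c,T]$. The function $m$ is continuous at
$t=c$, where the ellipsoid collapses to the segment, and
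\begin{equation*}
m(c)=2\pi\int_{-1}^1g(0,0,c\omega_3)\,d\omega_3
=\frac{2\pi}{c}\int_{L(x,y)}g\,d\sigma.
\end{equation*}
We integrate by parts in (\ref{eq:J}). Since $m(T)=0$ and
$\Phi(x,y)=e^{-2ikc}/(8\pi c)$, the result is
\begin{equation*}
\begin{split}
J_g(x,y)={}&\frac{1}{2ik}\,\Phi(x,y)\int_{L(x,y)}g\,d\sigma\\
&+\frac{1}{32\pi^2ik}\int_{|z|<1}\int_c^T
e^{-2ikt}\,t\,(\Delta g)(A_tz)\,dt\,dz.
\end{split}
\end{equation*}
Estimate (\ref{eq:osc}) with $h=\Delta g$ and $j=1$ bounds the last term by
$C_Nk^{-2}\|\Delta g\|_{\Lip}$. This proves (\ref{eq:second}). $\square$

\end{document}
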